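\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclarePairedDelimiter{\fro}{\lVert}{\rVert_{\rm F}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\range}{range}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bN}{\mathbf{N}}
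\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fast Estimation of Low-Rank Approximation Error\\ for Positive-Semidefinite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to estimate the optimal rank-$k$ approximation error $\fro{\bA-\bA_k}^2$ of an $n\times n$ positive-semidefinite (psd) matrix, within a factor $1\pm\eps$, in time nearly linear in $n$. The best previous bound was $n^{3/2}\poly(k/\eps)$, and our result answers a question of Musco and Woodruff (FOCS 2017). Once $n$ exceeds a fixed polynomial in $k/\eps$, the algorithm reads $O(nk+n/\eps^2)$ entries, and we prove that this is optimal up to a constant factor. A simpler variant reads $\widetilde O(nk/\eps)+O(n/\eps^2)$ entries for every $n$.

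Our main tool extends the rejection sampler of Bhattacharjee, Epperly, Musco, and Tian from a psd matrix to the indefinite residual of any low-rank approximation to it. As an application, we estimate the statistical dimension of psd ridge regression in time nearly linear in $n$, which Musco and Woodruff also left open.
\end{abstract}

\section{Introduction}

Kernel matrices and other large positive-semidefinite (psd) matrices are often too expensive to write down, although any one entry is cheap to evaluate. The usual remedy is a low-rank approximation, and a nearly optimal one can be found without reading most of the matrix. Musco and Woodruff \cite{MW17} gave an algorithm that, for psd $\bA\in\R^{n\times n}$, runs in time $\widetilde O(n\poly(k/\eps))$ and returns a rank-$k$ matrix $\bB$ with
\begin{equation}\label{eq:lra}
\fro{\bA-\bB}^2\le(1+\eps)\,\tau_k(\bA),\qquad\text{where }\tau_k(\bA)\coloneqq\fro{\bA-\bA_k}^2
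\end{equation}
and $\bA_k$ is the best rank-$k$ approximation. Bakshi, Chepurko, and Woodruff \cite{BCW20} reduced the number of entries read to $\widetilde O(nk/\eps)$, nearly matching an $\Omega(nk/\eps)$ lower bound from \cite{MW17}.

These algorithms do not reveal how large the error is. A user learns that $\bB$ is almost as good as any rank-$k$ matrix, but not whether rank $k$ was enough. Musco and Woodruff observed that their techniques estimate $\tau_k(\bA)$ within a factor $1\pm\eps$ in time $n^{3/2}\poly(k/\eps)$, and asked whether the dependence on $n$ can be made linear \cite[\S1.5]{MW17}. They raised the same issue for the statistical dimension of ridge regression. The first question is repeated in \cite[\S2.1]{BCW20}.

Recently, Bhattacharjee, Epperly, Musco, and Tian \cite{BEMT26} showed that rejection sampling from the diagonal estimates $\fro{\bA}^2$ with $O(n/\eps^2)$ queries. Their result does not yield $\tau_k(\bA)$ for $k\ge1$. Subtracting estimates of the top eigenvalues fails because $\tau_k(\bA)$ can be arbitrarily small compared to $\fro{\bA}^2$. Running their sampler on $\bA-\bB$ fails because this matrix need not be psd.

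\subsection{Our Results}

Our main theorem answers the question of Musco and Woodruff. It also recovers the errors at all smaller ranks.

\begin{theorem}[Sublinear time error estimation]\label{thm:main}
Let $\bA\in\R^{n\times n}$ be psd, let $k\in[n]$, and let $\eps\in(0,1)$. There is an algorithm that outputs $\widehat\tau_0,\dots,\widehat\tau_k$ such that, with probability at least $2/3$,
\[
(1-\eps)\,\tau_j(\bA)\le\widehat\tau_j\le(1+\eps)\,\tau_j(\bA)\qquad\text{for all }0\le j\le k.
\]
It uses $n\cdot\poly(k,1/\eps,\log n)$ arithmetic operations and reads
\[
O(nk+n/\eps^2)+\sqrt n\cdot\poly(k,1/\eps,\log n)
\]
entries of $\bA$. The latter bound is $O(nk+n/\eps^2)$ when $n\ge k^{10}/\eps^{30}$.
\end{theorem}

The starting point is to write $\bA-\bB=(\bA-\bN)+(\bN-\bB)$, where $\bN$ is a crude Nystr\"om approximation. The first term is psd, so its diagonal controls its entries, as in \cite{BEMT26}. The second term has low rank and is known explicitly. Mixing one proposal distribution for each term gives a rejection sampler for $\bA-\bB$ that accepts with probability $\Omega(1/n)$.

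\begin{theorem}[Sublinear time residual sampling]\label{thm:residual}
Let $\bA\in\R^{n\times n}$ be psd and let $k\in[n]$. There is a preprocessing step that reads $O(nk)$ entries and succeeds with probability at least $0.99$. If it succeeds, the following hold for every matrix $\bB$ of rank at most $k$.
\begin{enumerate}
\item[(a)] If $\bB\ne\bA$, we can draw $(I,J)$ with $\Pr[(I,J)=(i,j)]=(\bA-\bB)_{ij}^2/\fro{\bA-\bB}^2$ using $O(n)$ queries in expectation.
\item[(b)] For $\eps,\delta\in(0,1)$, we can estimate $\fro{\bA-\bB}^2$ within a factor $1\pm\eps$, with probability $1-\delta$, using $O(n\log(2/\delta)/\eps^2)$ queries.
\end{enumerate}
The operation counts exceed these query bounds by a factor of at most $\poly(k,\log n)$.
\end{theorem}

\noindent\textbf{All Parameter Ranges.}
Applying part (b) to a nearly optimal $\bB$ gives a second estimator, whose query bound has no lower-order term.

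\begin{theorem}[Error estimation for every $n$]\label{thm:alln}
For every psd $\bA\in\R^{n\times n}$, $k\in[n]$, and $\eps\in(0,1)$, we can estimate $\tau_k(\bA)$ within a factor $1\pm\eps$, with probability at least $2/3$, using $\widetilde O(nk/\eps)+O(n/\eps^2)$ queries and $n\cdot\poly(k,1/\eps,\log n)$ operations.
\end{theorem}

\noindent\textbf{Optimality.}
Both leading terms in Theorem~\ref{thm:main} are necessary, even for adaptive algorithms.

\begin{theorem}[Error estimation: Optimality]\label{thm:lower}
Let $1\le k\le n/2$ and $\eps\in(0,1/2)$. An algorithm that estimates $\tau_k(\bA)$ within a factor $1\pm\eps$ with probability at least $2/3$, for every psd $\bA\in\R^{n\times n}$, reads $\Omega(\min\{nk+n/\eps^2,\,n^2\})$ entries in the worst case.
\end{theorem}

For large $n$, the query complexity is therefore $\Theta(nk+n/\eps^2)$; see Table~\ref{tab:comparison}. In particular, estimating the error can be much cheaper than attaining it. When $\eps=k^{-1/2}$, estimation takes $\Theta(nk)$ queries, whereas \eqref{eq:lra} requires $\Omega(nk^{3/2})$.

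We do not determine the complexity in every regime. If $n<k^{10}/\eps^{30}$, Theorems~\ref{thm:alln} and~\ref{thm:lower} leave a gap of $\widetilde O(1+\min\{k\eps,1/\eps\})$. This gap is polylogarithmic when $\eps$ is constant or $k\le1/\eps$. We have not tried to optimize the exponents in the threshold.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Result & Range & Query complexity\\
\midrule
\cite{MW17} & all $n,k$ & $n^{3/2}\poly(k/\eps)$\\
\cite{BEMT26} & $k=0$ & $\Theta(\min\{n/\eps^2,n^2\})$\\
\midrule
Theorem~\ref{thm:alln} & all $n,k$ & $\widetilde O(nk/\eps)+O(n/\eps^2)$\\
Theorem~\ref{thm:main} & $n\ge k^{10}/\eps^{30}$ & $O(nk+n/\eps^2)$\\
Theorem~\ref{thm:lower} & $1\le k\le n/2$ & $\Omega(\min\{nk+n/\eps^2,n^2\})$\\
\bottomrule
\end{tabular}
\caption{Bounds for estimating $\fro{\bA-\bA_k}^2$ within a factor $1\pm\eps$ when $\bA$ is psd.}
\label{tab:comparison}
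\end{table}

\subsection{Applications}

Because Theorem~\ref{thm:main} estimates all of $\tau_0,\dots,\tau_k$, it gives access to other spectral quantities.
\begin{itemize}
\item \textbf{Statistical dimension.} We estimate $s_\lambda=\tr(\bA^2(\bA^2+\lambda\bI)^{-1})$ within a factor $1\pm\eps$ in time $n\cdot\poly(1+s_\lambda,1/\eps,\log n)$. No $o(n^{3/2})$ time algorithm was known in \cite{MW17}.
\item \textbf{Rank selection.} Given an error tolerance, we find a rank that meets it up to a factor $1+\eps$ and is no larger than the least rank $k^\star$ that meets it exactly. The time is $n\cdot\poly(1+k^\star,1/\eps,\log n)$.
\end{itemize}

\subsection{Related Work}

The closest works are \cite{MW17,BCW20,BEMT26}. Musco and Woodruff sample a submatrix with about $\sqrt n$ rows and columns. They show that it preserves projection costs up to an unknown offset of size $O(\tau_k(\bA))$, which is harmless for optimization but prevents estimation. Lemma~\ref{lem:compress} shows that a similar submatrix preserves the optimal cost itself.

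Residual error estimation has also been studied for general matrices under linear sketches, which touch every entry \cite{AN13,LLW24}. Sampling lower bounds for bounded-entry matrices appear in \cite{BCJ20}. Sublinear eigenvalue algorithms \cite{BDD24,SW25,MWW26} have additive error $\eps\fro{\bA}$ or $\eps n\max_{ij}|\bA_{ij}|$, and so do not give relative error for $\tau_k(\bA)$.

Several of our tools are borrowed. The off-diagonal inequality as an acceptance rule, with Cauchy--Schwarz to bound the acceptance rate, is the idea of \cite{BEMT26}. Mixing proposal distributions to sample from a sum is familiar from quantum-inspired algorithms \cite{CGL22}. We use approximate matrix multiplication \cite{DKM06}, adaptive sampling \cite{DRVW06,DV06}, and the practice of analyzing large and small eigenvalues separately \cite{BDD24,SW25}. Our final estimator combines deflation, as in \cite{MMMW21}, with a variant of stochastic Lanczos quadrature \cite{UCS17}.

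Nystr\"om approximations with constant-factor trace error can be found with $O(nk\log k)$ queries \cite{MM17} or $O(nk\sqrt{\log k})$ queries \cite{Epp26}. To get a tight bound, we include a construction with $O(nk)$ queries. It combines volume sampling \cite{DRVW06,GS12} with an exchangeability argument in the style of \cite{Cla95,CLM15}.

\subsection{Notation and Access Model}

We write $[n]=\{1,\dots,n\}$. A matrix $\bM$ has rows $\bM_{i,*}$, columns $\bM_{*,j}$, singular values $\sigma_1(\bM)\ge\sigma_2(\bM)\ge\cdots$, and spectral norm $\norm{\bM}$. Its $j$th \emph{tail} is $\tau_j(\bM)=\sum_{i>j}\sigma_i(\bM)^2$. Since $\sqrt{\tau_j}$ is the distance to the matrices of rank at most $j$,
\begin{equation}\label{eq:lip}
\bigl|\sqrt{\tau_j(\bX)}-\sqrt{\tau_j(\bY)}\bigr|\le\fro{\bX-\bY}.
\end{equation}
Projectors are always orthogonal, and $\widetilde O$ hides factors polylogarithmic in $n$ and $1/\eps$.

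A query reads one entry of the input. Low-rank matrices are stored in factored form. We count real arithmetic operations, in expectation, and charge $O(ab\min\{a,b\})$ for the singular value decomposition (SVD) of an $a\times b$ matrix.

\section{Fast Residual Sampling}\label{sec:residual}

The sampler of \cite{BEMT26} rests on the following consequence of the nonnegativity of $2\times2$ principal minors.

\begin{fact}[Off-diagonal inequality]\label{fact:offdiag}
If $\bA$ is psd, then $\bA_{ij}^2\le\bA_{ii}\bA_{jj}$ for all $i,j$.
\end{fact}

We will need to sample from matrices that are not psd, so we isolate the property that matters.

\begin{definition}[Anchor]
An \emph{anchor} for $\bM\in\R^{m\times m}$ consists of a known matrix $\bN$ and known numbers $u_1,\dots,u_m\ge0$ such that $(\bM-\bN)_{ab}^2\le u_au_b$ for all $a,b$. Its \emph{rank} is the rank of $\bN$, and its \emph{mass} is $U=\sum_au_a$.
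\end{definition}

Summing over $a,b$ shows that $\fro{\bM-\bN}\le U$. The sampler of \cite{BEMT26} uses the anchor $\bN=\mathbf 0$, $u_i=\bA_{ii}$. We obtain a lighter anchor from the next lemma, which is proved in Appendix~\ref{app:nystrom}.

\begin{lemma}[Nystr\"om approximation]\label{lem:nystrom}
Given psd $\bA\in\R^{n\times n}$ and $k\in[n]$, we can use $O(nk)$ queries and $n\cdot\poly(k,\log n)$ operations to compute $\mathbf 0\preceq\bN\preceq\bA$ of rank at most $4k$. With probability at least $0.99$,
\[
\tr(\bA-\bN)\le C_0\sum_{i>k}\sigma_i(\bA),\qquad\text{where }C_0=2400.
\]
\end{lemma}

By Fact~\ref{fact:offdiag}, this $\bN$ and $u_i=(\bA-\bN)_{ii}$ form an anchor for $\bA$, which we call the \emph{Nystr\"om anchor}. When the lemma succeeds, Cauchy--Schwarz gives
\begin{equation}\label{eq:mass}
U^2\le C_0^2\,n\,\tau_k(\bA).
\end{equation}

\begin{algorithm}[H]
\caption{One trial of residual sampling}\label{alg:trial}
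\begin{algorithmic}[1]
\Require Matrix $\bM$ with anchor $(\bN,u)$ of mass $U$, and a known matrix $\bB$.
\Ensure A pair $(I,J)$, or failure.
\State Let $\bL=\bN-\bB$ and $W=2U^2+2\fro{\bL}^2$. If $W=0$, \textbf{fail}.
\State With probability $2U^2/W$, draw $I$ and $J$ independently from the distribution $u_a/U$. Otherwise, draw $(I,J)$ from the distribution $\bL_{ab}^2/\fro{\bL}^2$.
\State Read $\bM_{IJ}$. With probability $(\bM-\bB)_{IJ}^2/(2u_Iu_J+2\bL_{IJ}^2)$, \textbf{return} $(I,J)$. Otherwise, \textbf{fail}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[One trial]\label{lem:trial}
Let $\bE=\bM-\bB$. Algorithm~\ref{alg:trial} reads at most one entry and, if $W>0$, returns $(a,b)$ with probability $\bE_{ab}^2/W$. Moreover,
\[
\fro{\bE}^2\le W\le6U^2+4\fro{\bE}^2.
\]
If $\bL$ has rank $\rho\geq 1$, each trial takes $O(\rho^2)$ operations once the SVD of $\bL$ and $O(m\rho)$ further setup have been computed.
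\end{lemma}

\begin{proof}
Let $w_{ab}=2u_au_b+2\bL_{ab}^2$, so that $\sum_{a,b}w_{ab}=W$. Since $\bE=(\bM-\bN)+\bL$, we have $\bE_{ab}^2\le w_{ab}$. The probability in line 3 is therefore valid, and $\fro{\bE}^2\le W$. The pair $(a,b)$ is proposed with probability $w_{ab}/W$ and hence returned with probability $\bE_{ab}^2/W$. The upper bound on $W$ follows from $\fro{\bL}\le\fro{\bE}+U$.

To sample from $\bL_{ab}^2$, write the SVD as $\bL=\sum_\ell\sigma_\ell\by_\ell\bz_\ell^\top$. Draw $\ell$ proportionally to $\sigma_\ell^2$, then $a$ and $b$ proportionally to $\by_\ell(a)^2$ and $\bz_\ell(b)^2$. Keep the pair with probability $\bL_{ab}^2/(\rho\sum_\ell\sigma_\ell^2\by_\ell(a)^2\bz_\ell(b)^2)$, which is at most $1$ by Cauchy--Schwarz. This inner loop makes no queries and takes $\rho$ rounds in expectation, each of cost $O(\rho)$.
\end{proof}

Thus, conditioned on which of a sequence of trials succeed, the returned column indices are i.i.d.\ samples from the length-squared distribution $\norm{\bE_{*,b}}^2/\fro{\bE}^2$.

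\begin{proof}[Proof of Theorem~\ref{thm:residual}]
The preprocessing computes the Nystr\"om anchor. Assume \eqref{eq:mass}, and let $\bB\ne\bA$ have rank at most $k$. Then $\tau_k(\bA)\le\fro{\bA-\bB}^2$, so a trial succeeds with probability
\[
\beta=\frac{\fro{\bA-\bB}^2}{W}\ge\frac1{6C_0^2n+4}.
\]
For (a), repeat trials until one succeeds. For (b), run $s=\lceil3(6C_0^2n+4)\log(2/\delta)/\eps^2\rceil$ trials and output $WX/s$, where $X$ counts the successes. By the Chernoff bound, $|X-s\beta|\le\eps s\beta$ except with probability $2\mathrm e^{-s\beta\eps^2/3}\le\delta$. If $\bB=\bA$, every trial fails and the output $0$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}]
By \cite[Theorem 4.1]{BCW20}, a rank-$k$ matrix $\bB$ satisfying \eqref{eq:lra} can be computed with probability $0.99$ using $\widetilde O(nk/\eps)$ queries and $\widetilde O(n(k/\eps)^{2})$ operations. Apply this result and then Theorem~\ref{thm:residual}(b), both with accuracy $\eps/3$, taking $\delta=0.01$.
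\end{proof}

\section{Estimating the Optimal Error}\label{sec:main}

To prove Theorem~\ref{thm:main}, we must avoid computing a nearly optimal $\bB$, since that alone costs $\Omega(nk/\eps)$ queries. We first compress $\bA$ to a matrix with about $\sqrt n$ rows. The compressed matrix is still too large to read, but individual rows are now cheap. We then subtract an approximation whose error is within a \emph{constant} factor of the optimum. Finally, we recover the spectrum of the residual from $O(1/\eps^2)$ length-squared samples by exploring a small Krylov space around each one.

All three steps use the variance bound for approximate matrix multiplication. For a distribution $p$ on $[n]$, a \emph{$p$-sampling matrix} $\bS\in\R^{n\times s}$ has i.i.d.\ columns $\be_I/\sqrt{sp_I}$ with $I\sim p$.

\begin{fact}[Sampled products; \cite{DKM06}]\label{fact:amm}
Let $\bX$ and $\bY$ have $n$ rows, and suppose that $\bX_{i,*}=\mathbf 0$ whenever $p_i=0$. With sums taken over $p_i>0$,
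\[
\E\fro{\bX^\top\bS\bS^\top\bY-\bX^\top\bY}^2\le\frac1s\sum_i\frac{\norm{\bX_{i,*}}^2\norm{\bY_{i,*}}^2}{p_i},
\qquad
\E\bigl(\fro{\bS^\top\bX}^2-\fro{\bX}^2\bigr)^2\le\frac1s\sum_i\frac{\norm{\bX_{i,*}}^4}{p_i}.
\]
\end{fact}

Both bounds hold because the estimate is an average of $s$ i.i.d.\ unbiased terms. If $\bQ$ has $d$ orthonormal columns, we may take $p_i=\norm{\bQ_{i,*}}^2/d$. Reading $\lceil d/\eta\rceil$ rows of any matrix $\bE$ then gives a matrix $\bY$ with
\begin{equation}\label{eq:product}
\E\fro{\bY-\bQ^\top\bE}^2\le\eta\fro{\bE}^2.
\end{equation}

\subsection{Compression}

Let $(\bN,u)$ be the Nystr\"om anchor of $\bA$, and suppose that $U>0$. Let $\ell_i$ be the $i$th diagonal entry of the projector onto $\range(\bN)$. Define a distribution by $p_i\propto u_i/U+\ell_i/(4k)$. The normalizing constant is at most $2$, so
\begin{equation}\label{eq:p}
u_i\le2Up_i\qquad\text{and}\qquad\ell_i\le8kp_i.
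\end{equation}

\begin{lemma}[Compression preserves tails]\label{lem:compress}
Assume \eqref{eq:mass}, and let $\eps\in(0,1)$. Let $\bS_1,\bS_2$ be independent $p$-sampling matrices with $m_0=\lceil C\sqrt n\,k^3/\eps^4\rceil$ columns, for a sufficiently large absolute constant $C$. With probability at least $0.99$, the matrix $\bM_0=\bS_1^\top\bA\bS_2$ satisfies $|\tau_j(\bM_0)-\tau_j(\bA)|\le\eps\tau_j(\bA)$ for all $0\le j\le k$.
\end{lemma}

The proof, in Appendix~\ref{app:compress}, applies the off-diagonal inequality to the part of $\bA$ with small eigenvalues.

The compressed matrix is not psd, but it inherits an anchor. By Fact~\ref{fact:offdiag} and \eqref{eq:p},
\begin{equation}\label{eq:inherit}
\bigl|(\bM_0-\bS_1^\top\bN\bS_2)_{ab}\bigr|\le2U/m_0\qquad\text{for all }a,b.
\end{equation}
In the next three subsections, we work under the following assumption, which does not involve positive semidefiniteness.
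\begin{equation}\label{eq:assume}\tag{A}
\begin{gathered}
\bM\in\R^{m\times m}\text{ is symmetric and has an anchor of rank at most }4k\text{ and mass }U,\\
\text{where }0<U^2\le\kappa\tau\text{ for }\tau\coloneqq\tau_k(\bM)\text{ and a known }\kappa\ge2.
\end{gathered}
\end{equation}

\subsection{Deflation}

We improve the anchor matrix $\bN$ by adaptive sampling \cite{DRVW06,DV06}. This takes about $\log\kappa$ rounds, but the logarithm does not multiply the leading cost. In early rounds the residual is large, so trials succeed often and few are needed.

\begin{algorithm}[H]
\caption{Deflation}\label{alg:deflate}
\begin{algorithmic}[1]
\Require Matrix $\bM$, anchor $(\bN,u)$, and parameters $k,\kappa$ as in \eqref{eq:assume}.
\Ensure Symmetric low-rank matrix $\bB$.
\State Set $\bB\gets\bN$ and $q\gets32k$.
\For{$\ell=1,\dots,\lceil\log_2\kappa\rceil$}
\State Run $20q2^\ell$ trials of Algorithm~\ref{alg:trial} for $\bE=\bM-\bB$.
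\State Read the columns of $\bE$ given by the first $q$ successes, or by all of them if there are fewer.
\State Let $\bQ$ be an orthonormal basis for the span of these columns and $\range(\bB)$.
\State Compute $\bY$ as in \eqref{eq:product} with $\eta=1/16$, and set $\bB\gets\bB+\bQ\bY$.
\EndFor
\State \Return $(\bB+\bB^\top)/2$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Deflation]\label{lem:deflate}
Under \eqref{eq:assume}, Algorithm~\ref{alg:deflate} reads $O(\kappa k+mk\log^2\kappa)$ entries and returns a symmetric $\bB$ of rank $O(k\log\kappa)$ with $\E\fro{\bM-\bB}^2\le6\tau$.
\end{lemma}

\begin{proof}
Let $\phi_\ell$ be the value of $\fro{\bM-\bB}^2$ after round $\ell$, so $\phi_0\le U^2$. Condition on the first $\ell-1$ rounds and put $\phi=\phi_{\ell-1}$. The new residual is $(\bI-\bQ\bQ^\top)\bE+\bQ(\bQ^\top\bE-\bY)$. The two terms are orthogonal, so
\begin{equation}\label{eq:round}
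\E\phi_\ell\le\E\fro{(\bI-\bQ\bQ^\top)\bE}^2+\phi/16.
\end{equation}
The norm on the right is always at most $\phi$. Hence, if $\phi<2^{-\ell}U^2$, then $\E\phi_\ell\le2^{1-\ell}U^2$.

Suppose instead that $\phi\ge2^{-\ell}U^2$. Lemma~\ref{lem:trial} gives $W\le10\cdot2^\ell\phi$, so the expected number of successes is at least $2q$. By Chebyshev's inequality, there are fewer than $q$ with probability at most $2/q\le1/16$.

Given at least $q$ successes, the first $q$ define a sampling matrix $\bS$ for the length-squared distribution of $\bE$. Let $\bV$ contain the top $k$ right singular vectors of $\bM$, and put $\bZ=\bE\bS\bS^\top\bV$. Fact~\ref{fact:amm} gives $\E\fro{\bZ-\bE\bV}^2\le k\phi/q=\phi/32$. The columns of $\bB$ and of $(\bB\bV+\bZ)\bV^\top$ lie in $\range(\bQ)$. Therefore
\[
\fro{(\bI-\bQ\bQ^\top)\bE}^2=\fro{(\bI-\bQ\bQ^\top)\bM}^2\le\fro{\bM-(\bB\bV+\bZ)\bV^\top}^2=\tau+\fro{\bE\bV-\bZ}^2.
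\]
Substituting into \eqref{eq:round} gives $\E\phi_\ell\le\tau+\phi/32+\phi/16+\phi/16\le\tau+\phi/4$.

Combining the two cases and removing the conditioning,
\[
\E\phi_\ell\le\tau+\tfrac14\E\phi_{\ell-1}+2^{1-\ell}U^2.
\]
By induction, $\E\phi_\ell\le\frac43\tau+4\cdot2^{-\ell}U^2$, which is at most $6\tau$ in the last round. Symmetrizing $\bB$ does not increase the error and at most doubles the rank.

The numbers of trials form a geometric series with sum $O(\kappa k)$. The rank grows by at most $q$ per round, so each round reads $O(k\log\kappa)$ full rows and columns.
\end{proof}

\subsection{Splitting off a Subspace}

Next, we show that any small subspace can be enlarged to a nearly invariant one by reading few rows. The construction is a block Krylov iteration with sampled products, stopped at a random time.

\begin{lemma}[Splitting]\label{lem:split}
Let $\bE\in\R^{m\times m}$ be symmetric, let $\bPi$ be a known projector, and put $\bH=\bPi\bE\bPi$. Let $\mathcal V\subseteq\range(\bPi)$ be a known subspace of dimension at most $d$, and let $\gamma\in(0,1)$. By reading $O(d/\gamma^3)$ rows of $\bE$, we can compute a projector $\bP$ of rank $O(d/\gamma)$ with $\mathcal V\subseteq\range(\bP)$, and a symmetric matrix $\bK=\bP\bK\bP$, such that
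\[
\E\fro{\bH-\bK-(\bI-\bP)\bH(\bI-\bP)}^2\le\gamma\fro{\bE}^2.
\]
\end{lemma}

\begin{proof}
Let $L=\lceil5/\gamma\rceil$, and let $\bQ_1$ be an orthonormal basis of $\mathcal V$. For $\ell=1,\dots,L$, proceed as follows. Put $\bP_\ell=\sum_{i\le\ell}\bQ_i\bQ_i^\top$. Estimate $\bE\bQ_\ell$ by \eqref{eq:product} with $\eta=1/L^2$, and multiply the estimate on the left by $\bPi$ to get $\bY_\ell$. Let $\bQ_{\ell+1}$ be an orthonormal basis, possibly empty, for the range of $(\bI-\bP_\ell)\bY_\ell$.

Each $\bQ_\ell$ has at most $d$ columns, so this reads $O(dL^3)$ rows. By induction, the columns of $\bQ_\ell$ lie in $\range(\bPi)$, and thus $\bH\bQ_\ell=\bPi\bE\bQ_\ell$. Consequently,
\[
\Delta\coloneqq\sum_{\ell=1}^L\fro{\bY_\ell-\bH\bQ_\ell}^2\qquad\text{satisfies}\qquad\E\Delta\le\fro{\bE}^2/L.
\]

Choose $\ell\in[L]$ uniformly at random. Output $\bP=\bP_\ell$, and let $\bK$ be the symmetric part of $\bP\sum_{i\le\ell}\bY_i\bQ_i^\top$. Then $\fro{\bK-\bP\bH\bP}^2\le\Delta$. Since $(\bI-\bP_{i+1})\bY_i=\mathbf 0$ for every $i$,
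\begin{align*}
\fro{(\bI-\bP)\bH\bP}^2
&=\sum_{i<\ell}\fro{(\bI-\bP_\ell)\bH\bQ_i}^2+\fro{(\bI-\bP_{\ell+1})\bH\bQ_\ell}^2+\fro{\bQ_{\ell+1}^\top\bH\bQ_\ell}^2\\
&\le\Delta+\fro{\bQ_{\ell+1}^\top\bH\bQ_\ell}^2.
\end{align*}
The matrices $\bQ_{\ell+1}^\top\bH\bQ_\ell$ are disjoint blocks of $\bH$ in an orthonormal basis, so their squared norms sum to at most $\fro{\bE}^2$. The squared error in the statement equals $\fro{\bK-\bP\bH\bP}^2+2\fro{(\bI-\bP)\bH\bP}^2$. Its expectation is at most $3\E\Delta+2\fro{\bE}^2/L\le\gamma\fro{\bE}^2$.
\end{proof}

\subsection{The Estimator}

Tails are not additive over the blocks of a block-diagonal matrix, so we pass to a quantity that is. For symmetric $\bX$ and $t>0$, define
\[
F_t(\bX)=\sum_i\min\{\sigma_i(\bX),t\}^2=\tr\bigl(g_t(\bX)\bX^2\bigr),\qquad g_t(x)=\min\{1,t^2/x^2\},\quad g_t(0)=1.
\]
We have $F_t(\bX)\le jt^2+\tau_j(\bX)$, with equality when $\sigma_{j+1}\le t\le\sigma_j$ (set $\sigma_0=\infty$, and let $t\to0$ if $\sigma_j=0$). Hence
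\begin{equation}\label{eq:dual}
\tau_j(\bX)=\sup_{t>0}\bigl(F_t(\bX)-jt^2\bigr).
\end{equation}

The function $g_t$ is $(2/t)$-Lipschitz. If symmetric $\bX$ and $\bY$ have eigenpairs $(\alpha_a,\bx_a)$ and $(\beta_b,\by_b)$, then $\fro{g(\bX)-g(\bY)}^2=\sum_{a,b}(g(\alpha_a)-g(\beta_b))^2\langle\bx_a,\by_b\rangle^2$ for any function $g$. Comparing $g=g_t$ with $g(x)=x$ yields
\begin{equation}\label{eq:glip}
\fro{g_t(\bX)-g_t(\bY)}\le(2/t)\fro{\bX-\bY}.
\end{equation}

\begin{algorithm}[H]
\caption{Tail estimation for an anchored matrix}\label{alg:estimate}
\begin{algorithmic}[1]
\Require Matrix $\bM$, anchor $(\bN,u)$, and parameters $k,\kappa$ as in \eqref{eq:assume}; accuracy $\eps\in(0,1)$.
\Ensure Estimates $\widehat\tau_0,\dots,\widehat\tau_k$ for the tails of $\bM$.
\State Compute $\bB$ by Algorithm~\ref{alg:deflate}, and let $\bE=\bM-\bB$.
\State Apply Lemma~\ref{lem:split} to $\bE$ with projector $\bI$, subspace $\range(\bB)$, and $\gamma=\eps^2$, obtaining $\bP,\bK$.
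\State Let $\bD=\bB+\bK$ and $\bPi=\bI-\bP$.
\State Run $s=\lceil\kappa/\eps^2\rceil$ trials of Algorithm~\ref{alg:trial} for $\bE$. Let $X$ count the successes, and set $\widehat\phi=WX/s$.
\State Let $b_1,\dots,b_q$ be the column indices of the first $q=\min\{X,\lceil1/\eps^2\rceil\}$ successes.
\For{$r=1,\dots,q$}
\State Read column $b_r$, and set $\bz_r=\bPi\bE_{*,b_r}/\norm{\bE_{*,b_r}}$.
\State Apply Lemma~\ref{lem:split} with projector $\bPi$, subspace $\operatorname{span}(\bz_r)$, and $\gamma=\eps^3/k$, obtaining $\bP_r,\bK_r$.
\EndFor
\State Define $\widehat\mu(t)=\frac1q\sum_r\bz_r^\top g_t(\bK_r)\bz_r$, or $0$ if $q=0$, and $\widehat F_t=F_t(\bD)+\widehat\phi\,\widehat\mu(t)$.
\State \Return $\widehat\tau_j=\sup_{t>0}(\widehat F_t-jt^2)$ for $j=0,\dots,k$.
\end{algorithmic}
\end{algorithm}

The function $\widehat F_t$ is bounded and piecewise linear in $t^2$. Its breakpoints are singular values of $\bD$ and the $\bK_r$, so the suprema can be computed exactly.

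\begin{proposition}[Tail estimation]\label{prop:core}
Under \eqref{eq:assume}, with probability at least $0.9$, Algorithm~\ref{alg:estimate} returns $\widehat\tau_j=(1+O(\eps))\,\tau_j(\bM)$ for all $0\le j\le k$. On every input, it reads
\[
O\bigl(\kappa k+\kappa/\eps^2+mk\eps^{-6}\log^2\kappa+mk^3\eps^{-11}\bigr)
\]
entries and uses $(\kappa+m)\poly(k,1/\eps,\log\kappa)$ operations.
\end{proposition}

\begin{proof}
Let $\phi=\fro{\bE}^2$, $\bH=\bPi\bE\bPi$, and $\xi=\fro{\bE-\bK-\bH}$. By Lemmas~\ref{lem:deflate} and~\ref{lem:split} and Markov's inequality, with probability at least $0.95$,
\[
\phi=O(\tau)\qquad\text{and}\qquad\xi=O(\eps\sqrt\tau).
\]
Fix an outcome of lines 1--3 with these properties. If $\phi=0$, then $\bD=\bM$ and the output is exact, so assume $\phi>0$. Lemma~\ref{lem:trial} gives $W=O(\kappa\tau)$.

\smallskip\noindent\emph{Reduction to two blocks.}
The matrix $\bM'=\bD+\bH$ satisfies $\fro{\bM-\bM'}=\xi$. Since $\tau_j(\bM)\ge\tau$ for $j\le k$, inequality \eqref{eq:lip} gives
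\begin{equation}\label{eq:Mprime}
\tau_j(\bM')=(1+O(\eps))\,\tau_j(\bM)\qquad\text{for all }j\le k.
\end{equation}
Because $\bB$ is symmetric with range inside $\range(\bP)$, we have $\bD=\bP\bD\bP$. Thus $\bD$ and $\bH$ act on orthogonal subspaces, and $F_t(\bM')=F_t(\bD)+F_t(\bH)$. Only the second term is unknown.

\smallskip\noindent\emph{The unknown block as an average.}
For each nonzero column $b$ of $\bE$, define
\[
G_b(t)=\frac{\bE_{*,b}^\top\bPi\,g_t(\bH)\,\bPi\bE_{*,b}}{\norm{\bE_{*,b}}^2},
\qquad\text{and let}\qquad
\mu(t)=\sum_b\frac{\norm{\bE_{*,b}}^2}{\phi}\,G_b(t).
\]
Then $\phi\mu(t)=\tr(g_t(\bH)\bPi\bE^2\bPi)$. Now $\bPi\bE^2\bPi=\bH^2+\bPi\bE\bP\bE\bPi$. The last matrix is psd with trace $\fro{\bPi\bE\bP}^2\le\xi^2$. Since $0\le g_t\le1$,
\begin{equation}\label{eq:bias}
|\phi\mu(t)-F_t(\bH)|\le\xi^2=O(\eps\tau)\qquad\text{for all }t>0.
\end{equation}

\smallskip\noindent\emph{Sampling error.}
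Condition on $X$, and suppose that $X\ge1$. Each $G_b$ is continuous and nondecreasing, with values in $[0,1]$. It is therefore the distribution function of a random variable in $[0,\infty]$. Draw one such variable from each $G_{b_r}$. These variables are i.i.d.\ with distribution function $\mu$, and the conditional mean of their empirical distribution function, given $b_1,\dots,b_q$, is $\frac1q\sum_rG_{b_r}$.

By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90}, the empirical distribution function of $q$ i.i.d.\ samples deviates from its mean by more than $x$ in supremum norm with probability at most $2\mathrm e^{-2qx^2}$. Integrating over $x$ and applying Jensen's inequality,
\begin{equation}\label{eq:dkw}
\E\sup_{t>0}\Bigl|\frac1q\sum_rG_{b_r}(t)-\mu(t)\Bigr|=O(q^{-1/2})=O(\eps+X^{-1/2}).
\end{equation}

\smallskip\noindent\emph{Evaluation error.}
Let $t_0=\sqrt{\eps\tau/k}$, and put $\bH_r=\bK_r+(\bI-\bP_r)\bH(\bI-\bP_r)$. The matrices $\bH_r$ and $\bK_r$ leave $\range(\bP_r)$ invariant and agree on it, and this subspace contains $\bz_r$. Hence $\bz_r^\top g_t(\bK_r)\bz_r=\bz_r^\top g_t(\bH_r)\bz_r$. Since $\norm{\bz_r}\le1$, inequality \eqref{eq:glip} and Lemma~\ref{lem:split} give
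\begin{equation}\label{eq:eval}
\E\sup_{t\ge t_0}\bigl|\bz_r^\top g_t(\bK_r)\bz_r-G_{b_r}(t)\bigr|\le\frac2{t_0}\E\fro{\bH-\bH_r}\le\frac2{t_0}\sqrt{\frac{\eps^3\phi}k}=O(\eps).
\end{equation}

\smallskip\noindent\emph{Combining the errors.}
The count $X$ is binomial with mean $s\phi/W$. Thus $\E\widehat\phi=\phi$, and both $\E|\widehat\phi-\phi|$ and $(W/s)\E\sqrt X$ are at most $\sqrt{W\phi/s}=O(\eps\tau)$. We also have
\[
|\widehat\phi\,\widehat\mu(t)-\phi\mu(t)|\le|\widehat\phi-\phi|+\widehat\phi\,|\widehat\mu(t)-\mu(t)|,
\]
where the last term vanishes if $X=0$. Multiply \eqref{eq:dkw} and \eqref{eq:eval} by $\widehat\phi=WX/s$ and average over $X$. Together with \eqref{eq:bias}, this gives
\[
\E\sup_{t\ge t_0}|\widehat F_t-F_t(\bM')|=O\bigl(\eps\tau+\eps\phi+\sqrt{W\phi/s}\bigr)=O(\eps\tau).
\]
By Markov's inequality, the supremum itself is $O(\eps\tau)$ with probability at least $0.95$.

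Both $\widehat F_t$ and $F_t(\bM')$ are nondecreasing in $t$. Restricting the supremum in \eqref{eq:dual}, or in the definition of $\widehat\tau_j$, to $t\ge t_0$ therefore changes it by at most $jt_0^2\le\eps\tau$. We conclude that $|\widehat\tau_j-\tau_j(\bM')|=O(\eps\tau)$ for all $j\le k$. The accuracy claim now follows from \eqref{eq:Mprime}.

\smallskip\noindent\emph{Cost.}
Line 1 is covered by Lemma~\ref{lem:deflate}. Line 2 reads $O(k\eps^{-6}\log\kappa)$ rows, and line 4 reads at most $s$ entries. Each of the $O(\eps^{-2})$ iterations of the loop reads $O(k^3\eps^{-9})$ rows. Every factored matrix has $\poly(k,1/\eps,\log\kappa)$ columns, which gives the operation count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1/2$. Compute the Nystr\"om anchor. If $U=0$, then $\bA=\bN$ and we return its tails exactly. Otherwise, draw $\bS_1,\bS_2$ as in Lemma~\ref{lem:compress}, and consider
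\[
\bM=\begin{bmatrix}\mathbf 0&\bM_0\\\bM_0^\top&\mathbf 0\end{bmatrix}\in\R^{2m_0\times2m_0}.
\]
We never form $\bM$; each of its entries costs at most one query to $\bA$. Its singular values are those of $\bM_0$, each repeated twice, so $\tau_{2j}(\bM)=2\tau_j(\bM_0)$.

By \eqref{eq:inherit}, $\bM$ has an anchor of rank at most $8k$ in which all $2m_0$ weights equal $2U/m_0$. Its mass is $4U$. If Lemmas~\ref{lem:nystrom} and~\ref{lem:compress} succeed, then
\[
(4U)^2\le16C_0^2\,n\,\tau_k(\bA)\le16C_0^2\,n\,\tau_{2k}(\bM).
\]
So \eqref{eq:assume} holds with $2k$ in place of $k$ and with $\kappa=16C_0^2n$. Run Algorithm~\ref{alg:estimate}, and report half of its estimate for $\tau_{2j}(\bM)$. With probability at least $0.88$, all reported values have relative error $O(\eps)$. Dividing $\eps$ by a constant gives the stated accuracy.

The total number of queries is
\[
O\bigl(nk+n/\eps^2+\sqrt n\,k^4\eps^{-10}\log^2(2n)+\sqrt n\,k^6\eps^{-15}\bigr).
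\]
If $n\ge k^{10}/\eps^{30}$, then $k^3\eps^{-10}\le n^{1/3}$ and $k^5\eps^{-15}\le\sqrt n$, so the last two terms are $O(nk)$.
\end{proof}

\subsection{Optimality}

The $\Omega(nk)$ bound hides one outlier among $k$ clusters. Similar cluster instances are used for kernel $k$-means in \cite{FWY19}. The $\Omega(n/\eps^2)$ bound is inherited from Frobenius norm estimation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q$ be the worst-case number of queries. Give each $i\le k$ the label $c_i=i$, and give each $i>k$ an independent uniform label $c_i\in[k]$. Set $\bA_{ab}=1$ if $c_a=c_b$ and $\bA_{ab}=0$ otherwise. For $i>k$, let $\bA^{(i)}$ be the matrix obtained after changing $c_i$ to $k+1$. These matrices are psd, with $\tau_k(\bA)=0$ and $\tau_k(\bA^{(i)})>0$.

Fix $i>k$, and run the algorithm on $\bA$ and $\bA^{(i)}$ with the same random bits. Let $\mathcal E_i$ be the event that the run on $\bA$ reads an off-diagonal $1$ in row or column $i$. Outside $\mathcal E_i$, the two runs coincide. The first outputs zero with probability at least $2/3$, and the second with probability at most $1/3$. Hence $\Pr[\mathcal E_i]\ge1/3$.

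Let $q_i$ count the off-diagonal queries in row or column $i$ during the run on $\bA$. Condition on the random bits and on all labels except $c_i$. This determines the run on $\bA^{(i)}$. Consider the indices $a\ne i$ for which that run reads $(i,a)$ or $(a,i)$, and let $l_1,\dots,l_D$ be their distinct labels in order of first appearance.

The event $\mathcal E_i$ occurs exactly when $c_i\in\{l_1,\dots,l_D\}$, which has conditional probability $D/k$. If $c_i=l_h$, then $q_i\ge h$. If $c_i$ is not on the list, then $q_i\ge D$. So the conditional mean of $q_i$ is at least $D/2$. Removing the conditioning,
\[
\E q_i\ge\frac k2\Pr[\mathcal E_i]\ge\frac k6.
\]
Each query is counted by at most two indices $i$, so $Q\ge k(n-k)/12\ge nk/24$.

For the other term, we use \cite[Theorem 7]{BEMT26}. It states that, for $\eps\in(0,1/2)$, estimating $\fro{\bA'}^2$ within a factor $1\pm\eps$ with probability $2/3$, for nonzero psd $\bA'\in\R^{n'\times n'}$, requires $\Omega(\min\{n'/\eps^2,n'^2\})$ queries. Take $n'=n-k$. After reading the diagonal of $\bA'$, we can simulate queries to the psd matrix $\tr(\bA')\bI_k\oplus\bA'$, whose $k$th tail is $\fro{\bA'}^2$. Thus $Q+n=\Omega(\min\{n/\eps^2,n^2\})$. Since $n\le24Q$, the same bound holds for $Q$.
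\end{proof}

\section{Applications}

Both applications run Theorem~\ref{thm:main} for $k=1,2,4,\dots$ until a stopping rule is met. If $k$ exceeds $n$, we read all of $\bA$ and compute the answer exactly. We take coordinatewise medians of $O(\log\log n)$ repetitions, so that all runs are accurate simultaneously with probability at least $2/3$. The proofs below assume this event.

\subsection{Statistical Dimension}

For the ridge regression problem $\min_{\bx}\norm{\bA\bx-\by}^2+\lambda\norm{\bx}^2$, the statistical dimension is $s_\lambda=\sum_i\sigma_i^2/(\sigma_i^2+\lambda)$, where $\sigma_i=\sigma_i(\bA)$. It governs the cost of the sublinear regression algorithms in \cite{MW17,BCW20}.

\begin{theorem}[Statistical dimension]
Given psd $\bA\in\R^{n\times n}$, $\lambda>0$, and $\eps\in(0,1)$, there is an algorithm that, with probability at least $2/3$, estimates $s_\lambda$ within a factor $1\pm\eps$ using
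\[
\widetilde O(ns_\lambda/\eps+n/\eps^2)+\sqrt n\cdot\poly(1+s_\lambda,1/\eps,\log n)
\]
queries and $n\cdot\poly(1+s_\lambda,1/\eps,\log n)$ operations. No bound on $s_\lambda$ is needed as input.
\end{theorem}

\begin{proof}
Assume $\eps\le1/2$. Let $h(v)=v/(v+\lambda)$ and $w(y)=2\lambda/(y+\lambda)^3$. Direct integration gives $\int_0^\infty\min\{v,y\}w(y)\,\mathrm dy=h(v)$ and $\int_0^\infty w(y)\,\mathrm dy=1/\lambda$. Also, writing $\tau_j=\tau_j(\bA)$, we have $\min_{0\le j\le k}(\tau_j+jy)=\tau_k+\sum_{i\le k}\min\{\sigma_i^2,y\}$. Therefore
\[
s^{(k)}\coloneqq\int_0^\infty\min_{0\le j\le k}(\tau_j+jy)\,w(y)\,\mathrm dy=\frac{\tau_k}\lambda+\sum_{i\le k}h(\sigma_i^2)=s_\lambda+\sum_{i>k}\frac{\sigma_i^2}\lambda\,h(\sigma_i^2).
\]
In particular, $s^{(k)}\ge s_\lambda$. If $s_\lambda\le\eps k$, then $h(\sigma_{k+1}^2)\le s_\lambda/k\le\eps$. This implies $\sigma_{k+1}^2/\lambda\le2\eps$, and hence $s^{(k)}\le(1+2\eps)s_\lambda$.

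Replacing each $\tau_j$ by $\widehat\tau_j$ in the integral gives an estimate $\widehat s^{(k)}$ within a factor $1\pm\eps$ of $s^{(k)}$. It has a closed form because the minimum is piecewise linear. Output $\widehat s^{(k)}$ the first time it is at most $\eps k/2$. At that point $s_\lambda\le s^{(k)}\le\eps k$, so the output is $(1+O(\eps))s_\lambda$. The rule is met once $k\ge6s_\lambda/\eps$, since then $\widehat s^{(k)}\le(1+\eps)(1+2\eps)s_\lambda\le3s_\lambda$. Rescaling $\eps$ and summing the costs in Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{Rank Selection}

\begin{theorem}[Rank selection]
Given psd $\bA\in\R^{n\times n}$, $\Gamma\ge0$, and $\eps\in(0,1)$, let $k^\star$ be the least $j$ with $\tau_j(\bA)\le\Gamma$. There is an algorithm that, with probability at least $2/3$, finds $j\le k^\star$ with $\tau_j(\bA)\le(1+\eps)\Gamma$ using $n\cdot\poly(1+k^\star,1/\eps,\log n)$ queries and operations.
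\end{theorem}

\begin{proof}
Use accuracy $\eps/3$. Stop at the first run in which some $\widehat\tau_j$ is at most $(1+\eps/3)\Gamma$, and return the least such $j$. The index $k^\star$ qualifies as soon as $k\ge k^\star$, so $j\le k^\star$. Moreover, $\tau_j(\bA)\le\frac{1+\eps/3}{1-\eps/3}\,\Gamma\le(1+\eps)\Gamma$.
\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:nystrom}}\label{app:nystrom}

Write $\bA_{ij}=\langle\bx_i,\bx_j\rangle$. For $S\subseteq[n]$, let $d_i(S)$ be the squared distance from $\bx_i$ to the span of $\{\bx_j:j\in S\}$. The Nystr\"om approximation $\bN_S=\bA_{*,S}\bA_{S,S}^+\bA_{S,*}$ satisfies $\mathbf 0\preceq\bN_S\preceq\bA$ and $(\bA-\bN_S)_{ii}=d_i(S)$. For $i\notin S$, we also have $\det\bA_{S+i,S+i}=d_i(S)\det\bA_{S,S}$.

Let $r=2k$ and $T=\sum_{i>k}\sigma_i(\bA)$. For $Z\subseteq[n]$, define
\[
e_j(Z)=\sum_{S\subseteq Z,\ |S|=j}\det\bA_{S,S},\qquad\delta(Z)=\sum_{i\in Z}(\bA-\bA_k)_{ii}\le T.
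\]
If $e_r(Z)>0$, a \emph{volume sample} from $Z$ is an $r$-subset $S$ drawn with probability $\det\bA_{S,S}/e_r(Z)$. If $e_r(Z)=0$, the vectors indexed by $Z$ have rank less than $r$, and a volume sample means any subset that indexes a basis of their span.

\smallskip\noindent\emph{The volume sampling bound.}
We recall the argument of \cite{GS12}. The number $e_j(Z)$ is the $j$th elementary symmetric polynomial in the eigenvalues of $\bA_{Z,Z}$. By Weyl's inequality, the eigenvalues after the $k$th sum to at most $\delta(Z)$. Each monomial of $e_{r+1}(Z)$ contains at least $k+1$ of them, so $(k+1)e_{r+1}(Z)\le\delta(Z)e_r(Z)$. Hence
\begin{equation}\label{eq:gs}
(r+1)\,e_{r+1}(Z)\le2\delta(Z)\,e_r(Z).
\end{equation}
For a volume sample $S$ from $Z$, the mean of $\sum_{i\in Z}d_i(S)$ is $(r+1)e_{r+1}(Z)/e_r(Z)$, or zero if $e_r(Z)=0$. It is therefore at most $2T$.

\smallskip\noindent\emph{The algorithm.}
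Let $t=\lceil\sqrt{nk}\rceil\le n$. Choose a uniformly random $t$-subset $X\subseteq[n]$, and draw a volume sample $S_1$ from it. Compute $d_i(S_1)$ for every $i$. Form $Y$ by adding to $X$ the $1600t$ other indices with the largest $d_i(S_1)$, or all other indices if there are fewer. Draw a volume sample $S_2$ from $Y$, and return $\bN=\bN_{S_1\cup S_2}$.

The algorithm reads $\bA_{Y,Y}$, the diagonal, and at most $4k$ columns, for a total of $O(nk)$ entries. Pivoted Cholesky decides in $|Z|\poly(k)$ operations whether $e_r(Z)=0$, and finds a basis if so. Otherwise, by \cite{AOR16}, a volume sample can be drawn within total variation distance $\eta$ in $\poly(k)\cdot O(|Z|\log(|Z|/\eta))$ operations. We take $\eta=1/400$ and analyze exact samples, at a cost of $2/400$ in failure probability.

\smallskip\noindent\emph{Few indices are exceptional.}
Suppose $t<n$; otherwise the sums over $i\notin X$ below are empty. Call $i\notin X$ \emph{exceptional} for $X$ if $e_r(X+i)>2e_r(X)$, or if $e_r(X)=0$ and $d_i(X)>0$. Call it \emph{ordinary} otherwise. For any function $f$ and a uniformly random $(t+1)$-subset $Z$, double counting gives
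\begin{equation}\label{eq:exchange}
\E\sum_{i\notin X}f(X,i)=\frac{n-t}{t+1}\,\E\sum_{i\in Z}f(Z-i,i).
\end{equation}

Fix $Z$, and suppose that $i$ is exceptional for $Z-i$. If $e_r(Z)>0$, then $i$ belongs to a volume sample from $Z$ with probability $1-e_r(Z-i)/e_r(Z)>1/2$. These probabilities sum to $r$, so there are at most $2r$ such indices. If $e_r(Z)=0$, then $i$ belongs to every basis of $Z$, and there are at most $r$ such indices. By \eqref{eq:exchange}, the expected number of exceptional indices for $X$ is at most $4kn/t\le4t$. With probability at least $1-1/400$, there are at most $1600t$.

\smallskip\noindent\emph{Ordinary indices have small error.}
Let $f(X,i)=\E[d_i(S_1)\mid X]$ if $i$ is ordinary, and $f(X,i)=0$ otherwise. If $e_r(X)=0$, then $f(X,i)=0$. If $e_r(X)>0$ and $i$ is ordinary, then with $Z=X+i$,
\[
f(X,i)=\frac1{e_r(X)}\sum_{S\subseteq X,\ |S|=r}\det\bA_{S+i,S+i}\le\frac2{e_r(Z)}\sum_{i\in S'\subseteq Z,\ |S'|=r+1}\det\bA_{S',S'}.
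\]
Summing over $i\in Z$ and using \eqref{eq:gs} gives $\sum_{i\in Z}f(Z-i,i)\le4\delta(Z)$. Since $\E\delta(Z)=(t+1)T/n$, identity \eqref{eq:exchange} shows that $\E\sum_{i\text{ ordinary}}d_i(S_1)\le4T$.

\smallskip\noindent\emph{Conclusion.}
Suppose that at most $1600t$ indices are exceptional. Deleting the $1600t$ largest terms from $\sum_{i\notin X}d_i(S_1)$ leaves no more than deleting the exceptional terms does. Therefore
\[
\tr(\bA-\bN)\le\sum_{i\notin Y}d_i(S_1)+\sum_{i\in Y}d_i(S_2)\le\sum_{i\text{ ordinary}}d_i(S_1)+\sum_{i\in Y}d_i(S_2).
\]
The right side has unconditional mean at most $6T$, so it exceeds $2400T$ with probability at most $1/400$. The total failure probability is at most $4/400$.\qed

\subsection{Proof of Lemma~\ref{lem:compress}}\label{app:compress}

It suffices to prove relative error $O(\eps)$ for $\eps$ below a small absolute constant, and then to adjust $C$. By \eqref{eq:mass} and $U>0$, we may rescale so that $\tau_k(\bA)=1$. Then $U\le C_0\sqrt n$.

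Put $\theta=\sqrt{\eps/k}$. Write $\bA=\bH+\bG$, where $\bH=\bV\mathbf\Sigma\bV^\top$ collects the $d$ eigenvalues greater than $\theta$. Then $\bG$ is psd, $\bV^\top\bG=\mathbf 0$, and
\[
d\le k+\theta^{-2}\le2\theta^{-2},\qquad\norm{\bG}\le\theta,\qquad\fro{\bG}^2\le1+k\theta^2\le2.
\]

\smallskip\noindent\emph{The distribution $p$ controls both parts.}
Minimizing a quadratic shows that
\[
\bigl[\bA(\bA+\theta\bI)^{-1}\bigr]_{ii}=\min_{\by}\Bigl\{\norm{\by}^2+\theta^{-1}(\be_i-\by)^\top\bA(\be_i-\by)\Bigr\}.
\]
Take $\by$ to be the projection of $\be_i$ onto $\range(\bN)$. Then $\norm{\by}^2=\ell_i$ and $\bN(\be_i-\by)=\mathbf 0$. Since $\bA-\bN$ is psd with norm at most $U$, the expression in braces is at most $\ell_i+(2u_i+2U\ell_i)/\theta$. Now use $\min\{x,\theta\}\le2\theta x/(x+\theta)$ for $x\ge0$, together with \eqref{eq:p}:
\[
\theta\norm{\bV_{i,*}}^2+\bG_{ii}\le2\theta\ell_i+4u_i+4U\ell_i\le\Lambda p_i,\qquad\text{where }\Lambda=56C_0k\sqrt n.
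\]
By Fact~\ref{fact:offdiag} and $\bG^2\preceq\theta\bG$, it follows that
\begin{equation}\label{eq:control}
\norm{\bV_{i,*}}^2\le\Lambda p_i/\theta,\qquad\norm{\bG_{i,*}}^2\le\theta\Lambda p_i,\qquad\bG_{ij}^2\le\Lambda^2p_ip_j.
\end{equation}
In particular, these rows vanish when $p_i=0$. Our choice of $m_0$ ensures that $\zeta\coloneqq\Lambda/m_0\le\eps^2\theta^3$.

\smallskip\noindent\emph{Second moments.}
Let $\bV_a=\bS_a^\top\bV$ for $a=1,2$, let $\bC=\bG\bS_2$, and let $\widetilde\bG=\bS_1^\top\bC$. Fact~\ref{fact:amm} and \eqref{eq:control} give
\[
\E\fro{\bV_a^\top\bV_a-\bI}^2\le\zeta d/\theta\le2\eps^2.
\]
Conditioning on $\bS_2$ and using $\bV^\top\bC=\mathbf 0$, they also give
\[
\E\fro{\bV_1^\top\widetilde\bG}^2\le(\zeta/\theta)\,\E\fro{\bC}^2\le2\eps^2.
\]
By symmetry, $\E\fro{\widetilde\bG\bV_2}^2\le2\eps^2$.

Next, $\norm{\bC_{i,*}}^2$ is an average of $m_0$ i.i.d.\ variables $\bG_{iJ}^2/p_J$, which lie in $[0,\Lambda^2p_i]$ and have mean $\norm{\bG_{i,*}}^2$. Thus $\E\norm{\bC_{i,*}}^4\le\norm{\bG_{i,*}}^4+\Lambda^2p_i\norm{\bG_{i,*}}^2/m_0$, and
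\[
\frac1{m_0}\sum_i\frac{\norm{\bG_{i,*}}^4}{p_i}\le2\theta\zeta,\qquad
\frac1{m_0}\sum_i\frac{\E\norm{\bC_{i,*}}^4}{p_i}\le2\theta\zeta+2\zeta^2\le4\eps^2\theta^4.
\]
Apply Fact~\ref{fact:amm} first to $\bS_2$ and $\bG$, and then to $\bS_1$ and $\bC$. Each of
\[
\fro{\bC\bC^\top-\bG^2},\qquad\fro{\widetilde\bG^\top\widetilde\bG-\bC^\top\bC},\qquad\fro{\bC}^2-\fro{\bG}^2,\qquad\fro{\widetilde\bG}^2-\fro{\bC}^2
\]
has second moment at most $4\eps^2\theta^4$.

By Markov's inequality and a union bound, the following hold with probability at least $0.99$. All singular values of $\bV_1$ and $\bV_2$ are $1+O(\eps)$, and
\begin{equation}\label{eq:good}
\fro{\bV_1^\top\widetilde\bG}+\fro{\widetilde\bG\bV_2}=O(\eps),\qquad\norm{\widetilde\bG}^2=O(\theta^2),\qquad\fro{\widetilde\bG}^2=\fro{\bG}^2+O(\eps).
\end{equation}

\smallskip\noindent\emph{Comparing the tails.}
We have $\bM_0=\widetilde\bH+\widetilde\bG$, where $\widetilde\bH=\bV_1\mathbf\Sigma\bV_2^\top$. Each singular value of $\widetilde\bH$ is within a factor $1+O(\eps)$ of the corresponding one of $\bH$. Let $\bPi_a$ project onto $\range(\bV_a)$, and put $\bG'=(\bI-\bPi_1)\widetilde\bG(\bI-\bPi_2)$. By \eqref{eq:good},
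\[
\fro{\bG'-\widetilde\bG}\le\fro{\bPi_1\widetilde\bG}+\fro{\widetilde\bG\bPi_2}=O(\eps).
\]
Hence $\fro{\bG'}^2=\fro{\bG}^2+O(\eps)$, and also $\norm{\bG'}^2\le\norm{\widetilde\bG}^2=O(\theta^2)$.

If $\bX$ and $\bY$ have orthogonal column spaces and orthogonal row spaces, the nonzero singular values of $\bX+\bY$ are those of $\bX$ together with those of $\bY$. In that case,
\[
\tau_j(\bX)+\fro{\bY}^2-j\norm{\bY}^2\le\tau_j(\bX+\bY)\le\tau_j(\bX)+\fro{\bY}^2.
\]
Apply this to $(\bH,\bG)$ and to $(\widetilde\bH,\bG')$. Since $j\theta^2\le\eps$ for $j\le k$,
\[
\tau_j(\bA)=\tau_j(\bH)+\fro{\bG}^2+O(\eps),\qquad
\tau_j(\widetilde\bH+\bG')=(1+O(\eps))\,\tau_j(\bH)+\fro{\bG}^2+O(\eps).
\]
Because $\tau_j(\bA)\ge1$, these two tails agree within a factor $1+O(\eps)$. Finally, $\fro{\bM_0-\widetilde\bH-\bG'}=O(\eps)$, so \eqref{eq:lip} gives $\tau_j(\bM_0)=(1+O(\eps))\,\tau_j(\bA)$ for all $j\le k$.\qed

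\end{document}
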